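\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Complete polynomial invariants of pseudo-Anosov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the symplectic polynomial of Birman, Brinkmann and Kawamuro becomes a complete invariant of a pseudo-Anosov class $[F]\in\Mod(S)$ once it is evaluated on cyclic branched covers. Drill the mapping torus along the orbits of period at most $10^9|\chi(S)|$. The symplectic polynomials twisted by the characters of this manifold determine $[F]$ up to conjugacy and one involution, which they never detect. Examples show that the linear order of the period bound is optimal. Moreover, the integer symplectic polynomials of the lifts of $F$ to a single cyclic branched cover and its quotients, together with the branching data, determine the conjugacy class exactly.
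\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $S$ be a connected oriented surface with $\chi(S)<0$, obtained from a closed surface $\bar S$ by removing a finite, possibly empty, set of punctures. Let $\Mod(S)$ be its group of orientation preserving mapping classes. A {\em pseudo-Anosov} (pA) class $[F]$ has a representative $F$ whose derivative, in the coordinates of a singular flat structure on $\bar S$, is $\pm\diag(\lambda,1/\lambda)$. The number $\lambda>1$ is its {\em dilatation}.

Birman, Brinkmann and Kawamuro \cite[Theorem 1.1]{BBK} refined $\lambda$ to three integer polynomials: the {\em homology}, {\em puncture} and {\em symplectic} polynomials $h$, $p$ and $s$. They satisfy $h=ps$, the roots of $p$ lie on the unit circle, and $s$ is palindromic with largest real root $\lambda$. Detailed proofs of conjugacy invariance were recently given by Dodge and Kawamuro \cite{DK} and by Kin and Mizutani \cite{KM}, who also introduced a second, closely related triple. These polynomials separate some maps of equal dilatation, but they are far from complete. On the once-punctured torus they record only the absolute value of the trace. Our aim is to make them complete.

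Let $\Sigma\subset\bar S$ be the set of punctures and singularities of $F$, and let $P_n$ be the union of $\Sigma$ and the orbits of period at most $n$. Let $H$ be the first homology, modulo torsion, of the mapping torus of $F$ on $\bar S\setminus P_n$. Each orbit $\delta\subset P_n$ has a {\em meridian} $m_\delta\in H$, the class of a counterclockwise loop about one of its points. For each character $\omega:H\to U(1)$ we define twisted versions $h_\omega,p_\omega,s_\omega$ of the three polynomials. As with multivariable Alexander polynomials, we compare them up to a change of variables. Primes will mark the objects attached to a second map $F'$. We say that $F$ and $F'$ have {\em the same twisted symplectic polynomials at level $n$} if there are a bijection $\delta\mapsto\delta'$ from the orbits in $P_n$ to those in $P_n'$, preserving periods and punctures, and an isomorphism $\phi:H\to H'$, such that
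$$\phi(m_\delta)=m_{\delta'}\quad\text{and}\quad s_{\omega\circ\phi}(F)=s_\omega(F')\qquad\text{for all $\delta$ and all characters $\omega$ of $H'$.}$$

One symmetry escapes these polynomials. The {\em reverse} of $F$ is $\iota F^{-1}\iota^{-1}$, where $\iota$ is an orientation reversing homeomorphism of $S$. To tell $F$ from its reverse we use lifts that do not commute with the deck group. A {\em cyclic lift of level $n$} consists of a connected finite cyclic cover $\tilde S\to\bar S\setminus P_n$, a generator $\tau$ of its deck group, and a lift $\tilde F$ of $F$. Its {\em type} consists of the degree $N$, the residue $\nu$ with $\tilde F\tau=\tau^\nu\tilde F$, and an unordered list with one entry for each orbit in $P_n$. The entry gives the period, the set of monodromies in $\Z/N$ about the points of the orbit, and whether these points are punctures. The {\em polynomials} of the lift are the original, integer symplectic polynomials of the maps induced by $\tau^i\tilde F$ on $\tilde S/\langle\tau^d\rangle$, indexed by $i\in\Z/N$ and $d\mid N$.

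Our results are collected in the following theorem.

\begin{theorem}\label{thm:main}
Let $[F]\in\Mod(S)$ be pA.
\begin{enumerate}
\item At every level, the families $h_\omega,p_\omega,s_\omega$ are conjugacy invariants of $[F]$, and $h_\omega=p_\omega s_\omega$. The roots of $p_\omega$ lie on the unit circle, and the roots of $s_\omega$ are symmetric under $z\mapsto1/\bar z$. For trivial $\omega$, $s_\omega$ is the symplectic polynomial of $[F]$.
\item Let $n\ge10^9|\chi(S)|$. A pA class $[F']\in\Mod(S)$ has the same twisted symplectic polynomials as $[F]$ at level $n$ if and only if it is conjugate to $[F]$ or to the reverse of $[F]$.
\item Let $n\ge10^9|\chi(S)|$. Then $F$ has a cyclic lift of level $n$ which determines its conjugacy class: every pA class in $\Mod(S)$ that has a cyclic lift with the same level, type and polynomials is conjugate to $[F]$ in $\Mod(S)$.
\item The linear bound in $(2)$ is optimal up to its constant. There are surfaces with $|\chi(S)|$ arbitrarily large on which the conclusion of $(2)$ fails for every $n\le|\chi(S)|/3$.
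\end{enumerate}
\end{theorem}

The level does not depend on the dilatation. We have not optimized the constant, and we give no bound on the degree of the cover in (3).

Part (1) is routine. The $h_\omega$ are twisted Alexander polynomials, which Parlak \cite{Pa} related to McMullen's Teichm\"uller polynomial \cite{McM}. The closest published rigidity results that we know use nonabelian data. Liu \cite{Liu} showed that the actions on all finite quotients determine a mapping class up to finite ambiguity, and Xu \cite{Xu} proved that lattices in $\mathrm{PSL}(2,\mathbb C)$ are distinguished from one another by their finite quotients. Barthelm\'e, Frankel and Mann \cite{BFM} classify transitive pA flows using the free homotopy classes of their closed orbits. The model for the statement of (2) is the theorem of Cornelissen, de Smit, Li, Marcolli and Smit \cite{CSLMS} that a global field is determined by its Dirichlet $L$-series.

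Our proof borrows two tools. One is Fried's pair of pants bounded by three periodic orbits \cite{F2}; see also \cite{DS,Ma}. The other is the description, by Landry, Minsky and Taylor \cite{LMT1,LMT2}, of the classes carried by Agol's veering triangulation \cite{Ag}. With them we show that the polynomials recognize certain pairs of pants and their areas. The areas give the exact flat coordinates of enough periodic points to rebuild $F$.

Part (1) is proved in \S\ref{sec:one}, and Parts (2) and (3) in \S\ref{sec:two}. In \S\ref{sec:app} we give an application to symmetries. The examples in \S\ref{sec:ex} prove Part (4).

\section{Proof of Part (1) of Theorem~\ref{thm:main}}\label{sec:one}

In \S\ref{ss:prelim} we fix notation. In \S\ref{ss:dec} we define the twisted polynomials and express them through periodic orbits. In \S\ref{ss:rev} we see how they behave under reversal and lifting.

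\subsection{Preliminaries}\label{ss:prelim}
We use the following standard facts \cite{FLP,FM}. Isotopic pA maps are conjugate by a homeomorphism isotopic to the identity. Infinite horizontal and vertical rays are dense, and no horizontal or vertical segment joins two periodic points. The fixed points of $F^j$ grow in number at the rate $\lambda^j$ and equidistribute with respect to area. Only finitely many conjugacy classes in $\Mod(S)$ have a given dilatation.

Throughout, $P$ is a finite $F$-invariant set containing $\Sigma$. Let $S_P$ be the compact surface obtained from $\bar S$ by replacing each point of $P$ by its circle of directions. By the Euler--Poincar\'e formula there are $2|\chi(S_P)|$ vertical prongs at $P$, and
$$0<|\Sigma|\le2|\chi(S)|,\qquad|\chi(S_\Sigma)|\le3|\chi(S)|.$$
Let $M_P=S_P\times\R/(y,t+1)\sim(Fy,t)$, with its suspension flow. Put $H_P=H_1(M_P;\Z)/\text{torsion}$, and let $\deg:H_P\to\Z$ be the class of the fibration. Let $\eps:H_1(M_P;\Z)\to\{\pm1\}$ be the orientation character of the horizontal line field.

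An {\em orbit} always means a periodic orbit. A {\em prong curve} is a closed trajectory in $\partial M_P$ through vertical prongs. A {\em flow line} is a prong curve or the suspension of an orbit outside $P$. We write $|\gamma|$ for the period of $\gamma$, and set
$$t_j(P)=\sum_{|\gamma|\text{ divides }j}|\gamma|\,[\gamma]^{j/|\gamma|}\ \in\Z[H_P],$$
the sum being over flow lines. We regard $t_j(P)$ also as a multiset of elements of $H_P$, its {\em terms}. By induction on $j$, these multisets determine the multiset of classes of flow lines. Finally, $\Pi\in H_P$ denotes the sum of the classes of the prong curves.

\subsection{The space $W_\omega$ and the decomposition}\label{ss:dec}
For a unitary character $\omega$ of $H_P$, let $L_\omega$ be the rank one local system on $M_P$ with holonomy $\eps\omega$. The time one flow acts on $W_\omega=H_1(S_P;L_\omega)$ and preserves the image $Z_\omega$ of $H_1(\partial S_P;L_\omega)$.

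\begin{definition}
The polynomials $h_\omega$, $p_\omega$ and $s_\omega$ are the characteristic polynomials of this action on $W_\omega$, $Z_\omega$ and $W_\omega/Z_\omega$. Level $n$ is the case $P=P_n$.
\end{definition}

Clearly $h_\omega=p_\omega s_\omega$, and invariance follows from the uniqueness of the pA representative. The action on $H_1(\partial S_P;L_\omega)$ is by a unitary monomial matrix, so the roots of $p_\omega$ have modulus one. By Lefschetz duality, $Z_\omega$ is the radical of the invariant skew-Hermitian intersection form on $W_\omega$. This gives the symmetry of $s_\omega$. For trivial $\omega$, the space $W_\omega/Z_\omega$ is the anti-invariant part of the homology of the closed orientation cover, acted on by the lift that preserves the orientation of the leaves. This is the symplectic space of \cite[\S\S2.4, 3.3]{BBK}, whatever $P$ is. Part (1) follows.

\begin{lemma}\label{lem:trace}
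The sum of the $j$-th powers of the roots of $h_\omega$ is $\omega(t_j(P))$ plus the trace of $F^j$ on $H_0(S_P;L_\omega)$. If $L_\omega$ is nontrivial on $S_P$, then this trace is zero and
$$p_\omega(x)=\prod_{\delta\subset P,\ \eps\omega(m_\delta)=1}\big(x^{|\delta|}-\eps\omega(\ell_\delta)\big),$$
where $\ell_\delta$ is any longitude of the orbit $\delta$.
\end{lemma}

\begin{proof}
We use the twisted Lefschetz formula \cite{F1,J}: the alternating sum of the traces is the sum, over fixed points, of index times holonomy. An interior fixed point of $F^j$ has index $-\eps$. On the boundary, a fixed horizontal prong has index $0$, a fixed vertical prong has index $-1$ and $\eps=1$, and there are no other fixed points. So the sum is $-\omega(t_j(P))$.

If $L_\omega$ is nontrivial on $S_P$, then $H_0(S_P;L_\omega)$ and $H_2(S_P,\partial S_P;L_\omega)$ vanish. Hence $Z_\omega\cong H_1(\partial S_P;L_\omega)$, which has one basis vector for each boundary circle with trivial holonomy.
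\end{proof}

\subsection{The reverse and the cyclic lifts}\label{ss:rev}

\begin{lemma}\label{lem:rev}
A pA map and its reverse have the same twisted symplectic polynomials at every level. The isomorphism $\phi$ can be chosen to carry the classes of flow lines to the classes of the corresponding flow lines.
\end{lemma}

\begin{proof}
The map $(y,t)\mapsto(\iota y,-t)$ identifies the mapping tori and reverses both the meridians and the flow. It exchanges horizontal and vertical prongs, whose trajectories are parallel and equal in number. Let $\phi$ be minus the induced map on homology. Reversing the flow inverts the roots of $s_\omega$, and inverting $\omega$ conjugates them. By Part (1) the combined effect is trivial.
\end{proof}

Consider a cyclic lift of degree $Q$ in which $\tilde F$ commutes with $\tau$, and let $\zeta=e^{2\pi i/Q}$. The mapping torus of $\tilde F$ is a cyclic cover of $M_P$. Identifying $\tau$ with $\zeta$ gives a character $\omega$, which factors through $H_P$ if the prime factors of $Q$ are large. Conversely, a character of order $Q$ which still has order $Q$ on the fiber defines such a lift.

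\begin{lemma}\label{lem:fourier}
If every prime factor of $Q$ exceeds $|\chi(S_P)|+1$, then the symplectic polynomials of the maps $\tau^i\tilde F$, $i\in\Z/Q$, determine $s_{\omega^u}$ for each $u\in\Z/Q$.
\end{lemma}

\begin{proof}
Let $\sigma_j(u)$ be the $j$-th power sum of the roots of $s_{\omega^u}$. Splitting into eigenspaces of $\tau$ shows that the $j$-th power sum for $\tau^i\tilde F$ is $\sum_u\zeta^{iuj}\sigma_j(u)$. When $j$ is prime to $Q$, Fourier inversion recovers $\sigma_j(u)$. The roots are nonzero and number at most $|\chi(S_P)|+1$, so Newton's identities recover $s_{\omega^u}$.
\end{proof}

\section{Proof of Parts (2) and (3) of Theorem~\ref{thm:main}}\label{sec:two}

We first represent cohomology classes by flat triangles (\S\ref{ss:flat}) and collect estimates that are uniform in $F$ (\S\ref{ss:markov}). In \S\ref{ss:match} we extract from the polynomials a correspondence between orbits, called a matching. In \S\ref{ss:quad} we show that a matching preserves a quadratic distance between nearby orbits, and in \S\ref{ss:conj} we build a conjugacy from this. The remaining ambiguity is removed in \S\ref{ss:seven}.

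\subsection{Flat cycles}\label{ss:flat}

\begin{definition}
A {\em flat cycle} is a finite family of flat triangles in $\bar S$, with vertices in $P$ and otherwise disjoint from $P$, together with a pairing of their sides. Paired sides must differ by a power of $F$ that puts the two triangles on opposite sides.
\end{definition}

Gluing the paired sides gives a closed oriented surface $C$. Truncate the corners, put the triangles in a fiber, and slide each along the flow by a continuously varying amount until paired sides coincide. The result is a proper map to $M_P$ transverse to the flow. It defines a class $c\in H^1(M_P;\Z)$.

Let $v$ be a vertex of $C$ over an orbit $\delta$. Lay out the triangles at $v$ counterclockwise around a point of $\delta$. The last side is the image of the first under a power $F^{e(v)}$, and we call $e(v)$ the {\em exponent} of $v$.

\begin{lemma}\label{lem:flat}
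The class $c$ is nonnegative on flow lines, and:
\begin{enumerate}
\item the number of triangles is $c(\Pi)$;
\item $\operatorname{area}(C)/\operatorname{area}(\bar S)$ is the limit of the mean of $c/j$ over the terms of $t_j(P)$;
\item up to a universal sign, the exponents of the vertices over $\delta$ sum to $|\delta|\,c(m_\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All intersections with flow lines are positive. Each triangle has exactly one corner containing a vertical direction, which gives (1). Up to an error $O(j)$, the sum of $c$ over the terms of $t_j(P)$ lies between $j$ times the number of fixed points of $F^j$ in the open triangles and $j$ times the number in the closed triangles. So (2) follows from equidistribution. Both quantities in (3) are the intersection number, on the boundary torus of $\delta$, of the boundary of the cycle with the boundary of the fiber.
\end{proof}

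The converse is essentially contained in \cite{LMT1,LMT2}. We include the argument.

\begin{lemma}\label{lem:carry}
The flow lines generate $H_1(M_P;\Z)$. Every class in $H^1(M_P;\Z)$ that is nonnegative on flow lines is represented by a flat cycle.
\end{lemma}

\begin{proof}
We use the veering triangulation, as constructed by Gu\'eritaud \cite{Gu}; see also \cite[\S2]{MT}. It is a finite ideal triangulation of $M_P$. Its lifted tetrahedra correspond to the maximal rectangles in the completed universal cover of $\bar S\setminus P$, each of which has one point over $P$ in the interior of each side. Projection along the flow identifies the faces of a tetrahedron with the flat triangles spanned by three of these four points. The flow enters through two faces and leaves through two. Passing through a face in the direction of the flow replaces the rectangle by a taller and narrower one that crosses it.

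Direct the dual graph by the flow. It is connected, with two incoming and two outgoing edges at each vertex, so it is strongly connected. Hence its directed cycles generate $H_1(M_P;\Z)$. A directed cycle gives a deck transformation $g$ and a rectangle $R$ such that $gR$ is taller and narrower than $R$ and crosses it. By contraction in each coordinate, $g$ fixes a point of the closed rectangle $R$. If this point lies over $P$, then $g$ also fixes the prong that enters $R$ there. In either case the cycle is homologous to a positive multiple of a flow line. This proves the first assertion.

Represent the given class by an integer cocycle $w$ on the dual complex. It is nonnegative on directed cycles. Let $d(v)$ be the least weight of a directed path from a base vertex to $v$. The cohomologous cocycle that gives an edge $e:v\to v'$ the weight $w(e)+d(v)-d(v')$ is nonnegative. Take that many copies of each face. The cocycle condition says that equally many copies lie on the two sides of each edge, so the sides can be paired.
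\end{proof}

\subsection{Estimates from a Markov partition}\label{ss:markov}
A {\em saddle connection of $P$} is a straight segment that meets $P$ exactly in its endpoints. The proof of (1) below is Penner's argument \cite{Pe}.

\begin{lemma}\label{lem:markov}
Let $r=3|\chi(S_P)|$ and $\mathcal A=\operatorname{area}(\bar S)$.
\begin{enumerate}
\item $\lambda^r\ge2$.
\item A saddle connection of $P$ with components $(X,Y)$ has $|XY|\ge\lambda^{-2r}\mathcal A/r$.
\item Let $I$ be a horizontal and $J$ a vertical segment, both avoiding $P$. If the product of their lengths is at least $4\lambda^{2r}\mathcal A/r$, then $F^iI$ meets $J$ for some $0\le i<r$.
\item The orbits outside $P$ of period at most $10r$ generate $H_1(M_P;\Z)$. If any two are discarded, the others still span $H_1(M_P;\Q)$.
\item For every $K\ge r$ there is an orbit outside $P$ with period in $(10K,16K]$ and $\eps=1$. There is also one whose period is in this range and divisible by $3$.
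\end{enumerate}
\end{lemma}

\begin{proof}
Draw segments of a common, small, generic length along all horizontal prongs at $P$. Extend each vertical prong until it first hits one of them, and call the union of these vertical segments $\mathcal V$. Prolong each horizontal segment until it next hits $\mathcal V$, and call their union $\mathcal U$. By construction $F\mathcal V\subset\mathcal V$ and $F^{-1}\mathcal U\subset\mathcal U$. The complementary regions have only convex right angles, so by Gauss--Bonnet they are rectangles, and they form a Markov partition. There are $4|\chi(S_P)|$ corners at $P$, one in each sector, and $8|\chi(S_P)|$ corners at the other ends of the segments. So there are $r$ rectangles.

The transition graph $G$ is strongly connected, and it is not a circle because $\lambda>1$. The widths and heights satisfy $\lambda w_i=\sum_{i\to j}w_j$ and $\lambda h_j=\sum_{i\to j}h_i$. At least two paths of length $r$ leave each vertex, which gives (1). Any two widths, and any two heights, have ratio at most $\lambda^{r-1}$. Therefore
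$$\lambda^{2-2r}\mathcal A/r\le w_{\min}h_{\min}\le w_{\max}h_{\max}\le\lambda^{2r-2}\mathcal A/r.$$
For (2), apply a power of $F$ so that $w_{\min}/\lambda\le|X|<w_{\min}$. The saddle connection starts at a corner of a rectangle and cannot end inside it, so $|Y|\ge h_{\min}$. For (3), apply a common power of $F$ so that $I$ and $J$ have lengths at least $2w_{\max}$ and $2h_{\max}$. Each then runs fully across a closed rectangle, and a path of length less than $r$ joins the first rectangle to the second.

Map $G$ to $M_P$ along the flow. Every flow line is homotopic to a directed cycle; for a prong curve, follow an adjacent sector. Conversely, a primitive directed cycle determines a periodic point. If that point is in $P$, the cycle follows a sector and has length less than $2r$. Otherwise the orbit avoids $\mathcal U\cup\mathcal V$, and its period is the length of the cycle.

Fix a base vertex, with shortest paths $p_v$ to and $q_v$ from each vertex $v$. The loops $p_veq_{v'}$, for edges $e:v\to v'$, and the loops $p_vq_v$ generate $H_1(G;\Z)$. Hence so do the first return loops of length less than $2r$, and there are at least two of these. Fix one, $g$, and let $f$ be any other. The cycles $g^if$, $i\ge1$, are primitive, and four consecutive ones have lengths in $(2r,10r]$. These four generate the same subgroup as $g$ and $f$, and any two of them span it over $\Q$. With Lemma~\ref{lem:carry} this proves (4). For (5), take the first cycle $g^{2i}f^2$, respectively $g^{3i}f^3$, with $i\ge1$ and length greater than $10K$.
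\end{proof}

For the rest of this section we fix
$$n\ge10^9|\chi(S)|,\qquad K=10^4|\chi(S)|,\qquad P^\circ=P_{10K},\qquad H=H_{P_n}.$$
An orbit is {\em short} if its period is at most $10K$, and {\em long} otherwise. All orbits in $\Sigma$ are short.

\begin{corollary}\label{cor:mer}
If $P\supset P^\circ$, then the rank of $H_P$ is the number of orbits in $P$, and the meridians of any two of them are linearly independent.
\end{corollary}

\begin{proof}
Let $\bar M$ be the mapping torus of $F$ on $\bar S$. Over $\Q$, the kernel of $H_1(M_P)\to H_1(\bar M)$ is spanned by the meridians. The relations among them are $\sum_\delta\xi(\delta)m_\delta=0$, for $\xi\in H^1(\bar M)$. By Lemma~\ref{lem:markov}(4), applied to $\Sigma$, a nonzero $\xi$ is nonzero on at least three short orbits. Both assertions follow.
\end{proof}

\subsection{From polynomials to matchings}\label{ss:match}

\begin{definition}
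A {\em matching} between pA maps $F,F'$ of $S$ is a period preserving bijection $\delta\mapsto\delta'$ from the orbits in $P_n$ to those in $P_n'$, with an isomorphism $\phi:H\to H'$, such that:
\begin{enumerate}
\item $\phi(m_\delta)=m_{\delta'}$ for all $\delta$, and $\phi(t_j(P_n))=t_j(P_n')$ for all $j$;
\item for each long $\delta$, we have $\eps(\delta)=\eps(\delta')$, and the induced isomorphism $H_{P_n\setminus\delta}\to H_{P'_n\setminus\delta'}$ sends $[\delta]$ to $[\delta']$.
\end{enumerate}
\end{definition}

Counting the terms of $t_j$ shows that matched maps have the same dilatation.

We detect matchings with the following characters. Fix a finite set $\mathcal B\subset\operatorname{Hom}(H,\Z)$ that contains no rational multiple of $\deg$, spans $\operatorname{Hom}(H,\Q)$, and contains a spanning set of the annihilator of each meridian. Choose distinct primes $q_c>7$ for $c\in\mathcal B$, and put
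$$Q=\prod_{c\in\mathcal B}q_c,\qquad\omega=\prod_{c\in\mathcal B}e^{2\pi ic/q_c},\qquad\omega_\delta=\prod_{c(m_\delta)=0}e^{2\pi ic/q_c}.$$
Each $\omega_\delta$ is a power of $\omega$. A {\em test sequence} is a sequence of such choices in which the least prime tends to infinity.

Along a test sequence, $\omega$ is eventually nontrivial on any given nonzero element of $H$. The same holds for $\omega_\delta$ on $H_{P_n\setminus\delta}$. Also, $\omega$ eventually has order $Q$ on the fiber. Finally, any $l$ distinct $Q$-th roots of unity are linearly independent over $\Q$ once all the primes exceed $l$. Indeed, applying the Galois automorphisms $z\mapsto z^i$, $1\le i\le l$, to a relation gives a Vandermonde system.

\begin{lemma}\label{lem:match}
Fix $F,F'$ and a period preserving bijection $\delta\mapsto\delta'$. Suppose that for each $\omega$ in a test sequence there is a character $\omega'$ of $H'$, of order dividing $Q$, with
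$$\omega'(m_{\delta'})=\omega(m_\delta)\quad\text{and}\quad s_{\omega'^u}(F')=s_{\omega^u}(F)\qquad\text{for all $\delta$ and $u$.}$$
Then the bijection is part of a matching, and $\omega=\omega'\circ\phi$ along a subsequence.
\end{lemma}

\begin{proof}
Eventually every $\omega(m_\delta)$ has odd order greater than $1$. By Lemma~\ref{lem:trace} the two puncture polynomials are then $1$, and $\omega(t_j(P_n))=\omega'(t_j(P_n'))$. For fixed $j$, linear independence eventually gives a bijection $g\mapsto g'$ between the terms, with $\omega(g)=\omega'(g')$. Pass to a diagonal subsequence on which each of these bijections is eventually constant.

If an integer combination of the terms $g'$ vanishes, then the same combination of the $g$ is eventually killed by $\omega$, so it vanishes. The terms generate $H$ and $H'$, by Lemma~\ref{lem:carry}. Thus $g'\mapsto g$ defines a surjection $H'\to H$. The ranks agree by Corollary~\ref{cor:mer}, so it is an isomorphism. Let $\phi$ be its inverse. Eventually $\omega=\omega'\circ\phi$, and then $\omega$ kills $m_\delta-\phi^{-1}(m_{\delta'})$. This proves condition (1).

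Let $\delta$ be long, and identify $H$ with $H'$. By Corollary~\ref{cor:mer}, eventually $\omega_\delta$ has odd order greater than $1$ on every meridian except $m_\delta$. The maps $F$ and $F'$ have the same $h_{\omega_\delta}$ by Lemma~\ref{lem:trace}, and the same $s_{\omega_\delta}$ by hypothesis. Comparing puncture polynomials gives $\eps(\delta)\omega_\delta(\delta)=\eps(\delta')\omega_\delta(\delta')$. Since $Q$ is odd, the signs agree and $\omega_\delta(\delta)=\omega_\delta(\delta')$. Condition (2) follows.
\end{proof}

\subsection{Fried's quadrilateral}\label{ss:quad}
We start with a calculation in the plane. Let $y_2-y_1=(X,Y)$, and let $a,b$ be nonzero real numbers with $ab\ne1$. There is a unique pair $z_1,z_2$ such that the affine map fixing $y_1$ with derivative $\diag(a,1/a)$ sends $z_1$ to $z_2$, and the one fixing $y_2$ with derivative $\diag(b,1/b)$ sends $z_2$ to $z_1$. It is
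\begin{equation}\label{eq:quad}
z_1=y_1+\kappa\,(X/a,\,Y),\qquad z_2=y_1+\kappa\,(X,\,Y/a),\qquad\kappa=\frac{a(b-1)}{ab-1}.
\end{equation}
The midpoint of $z_1z_2$ is $y_1+t(X,Y)$, where
\begin{equation}\label{eq:t}
t(1-t)=\frac{(a^2-1)(b^2-1)}{4(ab-1)^2}.
\end{equation}
If $|a|,|b|>1$ and $XY\ne0$, then $y_1z_2y_2z_1$ is a convex quadrilateral. It is labelled counterclockwise exactly when $XY>0$, and its area is
\begin{equation}\label{eq:area}
\frac{(a-1)(b-1)}{ab-1}\,|XY|.
\end{equation}

The {\em multiplier} of an orbit $\delta$ outside $\Sigma$ is $\eps(\delta)\lambda^{|\delta|}$.

\begin{lemma}\label{lem:quad}
Fix a matching. Let $\alpha,\beta,\gamma$ be distinct long orbits with $|\gamma|=|\alpha|+|\beta|\le n/2$, and put $P=P^\circ\cup\alpha\cup\beta\cup\gamma$. Suppose that a flat chart contains a quadrilateral \eqref{eq:quad} with $y_1\in\alpha$, $y_2\in\beta$ and $z_1,z_2\in\gamma$, where $a,b$ are the multipliers of $\alpha,\beta$. Suppose that the quadrilateral meets $P$ only in its vertices. Then some straight segment from a point of $\alpha'$ to a point of $\beta'$ has components $(X',Y')$ with $X'Y'=XY$.
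\end{lemma}

\begin{proof}
The matching induces $\phi:H_P\to H_{P'}$. Counting fixed prongs shows that the image of $t_j(P_n)$ in $\Z[H_P]$ is
$$t_j(P)+\sum_{\delta\subset P_n\setminus P,\ |\delta|\text{ divides }j}|\delta|\,\big(\eps(\delta)[\delta]\big)^{j/|\delta|}.$$
The matching preserves the last sum, so $\phi(t_j(P))=t_j(P')$. Thus $\phi$ preserves the multiset of classes of flow lines. The flow lines of period at most $n$ are the orbits in $P_n\setminus P$ and all the prong curves. Hence $\phi(\Pi)=\Pi'$.

The map $F^{|\alpha|}$ pairs the two sides at $y_1$, and $F^{|\beta|}$ pairs the two sides at $y_2$. Cutting along a diagonal gives a flat cycle $C$ with two triangles. Its vertices lie over $\alpha,\beta,\gamma$ and have exponents
\begin{equation}\label{eq:exp}
\operatorname{sign}(XY)\cdot(-|\alpha|,\,-|\beta|,\,|\gamma|).
\end{equation}
Let $c$ be its class. Then $c\circ\phi^{-1}$ is nonnegative on flow lines, so Lemma~\ref{lem:carry} represents it by a flat cycle $C'$. By Lemma~\ref{lem:flat}, $C'$ has two triangles, the same area as $C$, and a vertex over each of $\alpha',\beta',\gamma'$. It is therefore a sphere with exactly three vertices, and their exponents are \eqref{eq:exp}.

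There are two ways to glue two triangles into such a sphere. Either each pair of vertices is joined by an edge, or one vertex carries a loop and is joined to each of the others. In the first case cut along the two edges at the vertex over $\gamma'$. In the second case cut along the two edges that are not loops. Developing the result gives a plane quadrilateral $y_1'z_2'y_2'z_1'$ of the form \eqref{eq:quad}, with parameters $a',b'$. Here $|a'b'|\ne1$, since the third exponent is nonzero. Moreover $|a'|$ and $|b'|$ lie on the same side of $1$ exactly when the exponents at $y_1'$ and $y_2'$ have the same sign.

In the first case the diagonal $y_1'y_2'$ is an edge joining $\alpha'$ to $\beta'$. In the second case the triangles lie on opposite sides of $z_1'z_2'$, so $0<t<1$ in \eqref{eq:t}. Then the exponents at $y_1'$ and $y_2'$ have the same sign. So these vertices lie over $\alpha'$ and $\beta'$, and the quadrilateral is convex. In both cases $y_1'y_2'$ is a straight segment in the surface.

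Label the vertices so that $y_1'$ lies over $\alpha'$ and $|a'|,|b'|>1$. Since a matching preserves multipliers, $(a',b')=(a,b)$. Now \eqref{eq:area} gives $|X'Y'|=|XY|$, and \eqref{eq:exp} gives equality of the signs.
\end{proof}

\subsection{From a matching to a conjugacy}\label{ss:conj}

\begin{theorem}\label{thm:conj}
Given a matching, there is a homeomorphism $\psi$ of $\bar S$ with $\psi(\delta)=\delta'$ for every short orbit $\delta$, such that either $\psi$ preserves orientation and $\psi F\psi^{-1}=F'$, or $\psi$ reverses orientation and $\psi F^{-1}\psi^{-1}=F'$.
\end{theorem}

\begin{proof}
{\em Step 1: a chart.} By Lemma~\ref{lem:markov}(5), choose an orbit $\alpha_0$ with $\eps=1$ and period $k\in(10K,16K]$. Put $\mu=\lambda^k$, so that $\mu\ge\lambda^{10K}\ge2^{10}$. Scale both flat structures to have area $K\mu^{21}$. Then:
\begin{itemize}
\item[(A)] Every saddle connection of $P^\circ\cup\alpha_0$ has length at least $\mu^2$.
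\item[(B)] If horizontal and vertical segments $I,J$ avoid $\Sigma$ and the product of their lengths is at least $\mu^{22}$, then $F^iI$ meets $J$ for some $0\le i<K$.
\end{itemize}
For (A), apply Lemma~\ref{lem:markov}(2) to the union of $\Sigma$ and the orbits of the endpoints. There $r\le79K$, so $|XY|\ge\lambda^{-158K}\mu^{21}/79\ge\mu^4$. For (B), apply Lemma~\ref{lem:markov}(3) to $\Sigma$, using $r\le K$, $4\le\lambda^{2K}$ and $K/r\le2^{K/r}\le\lambda^K$. Everything in this step holds equally for $F'$ and $\alpha_0'$, and survives a change of coordinates $\diag(1/f,f)$.

Fix $o\in\alpha_0$ and let $B=\{|X|,|Y|<1\}$ be the square about $o$. By (A), $B$ is embedded, misses $P^\circ$, and is disjoint from $F^iB$ for $0<i<k$. On $B$ we have $F^k(X,Y)=(\mu X,Y/\mu)$.

For $(X,Y)\in B$ with $XY\ne0$, the points $(\mu^iX,\mu^{-i}Y)$ that lie in $B$ form a {\em passage}. Its {\em depth} is $d=-\log_\mu|XY|$, and it has at least $d-1$ points. Visits to $B$ are at least $k$ iterates apart. So an orbit $\delta$ with distinct passages of depths $d_1,\dots,d_l$ satisfies
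\begin{equation}\label{eq:depth}
|\delta|\ge k\sum_i(d_i-1).
\end{equation}
Let $\mathcal O$ be the set of orbits of period at most $1050k$ having a passage with $\mu^{-1002}\le XY\le\mu^{-998}$. We call it the {\em deep} passage. By \eqref{eq:depth} such an orbit has period at least $997k$, and its other passages have depth at most $54$. Note that $2100k\le n/2$.

\smallskip
{\em Step 2: the product $XY$ is preserved.} Let $\beta\in\mathcal O$, and let $y_2=(X,Y)$ be a point of its deep passage with $\mu^{-500}\le|X|<\mu^{-499}$. Form the quadrilateral \eqref{eq:quad} with $y_1=o$, $a=\mu$, and $b$ the multiplier of $\beta$. Here $|\kappa-1|<\mu^{-900}$. The quadrilateral lies in $B$, so $F^kz_1=z_2$ and $F^{|\beta|}z_2=z_1$.

Thus $z_1,z_2$ lie in one passage, of depth greater than $998$, of an orbit $\gamma$ whose period divides $k+|\beta|$. By \eqref{eq:depth} the period equals $k+|\beta|$, and the other passages of $\gamma$ have depth at most $55$. The quadrilateral is contained in the rectangle with opposite corners $o$ and $2y_2$, where the depth exceeds $997$. The only points of $\beta\cup\gamma$ in this rectangle are $y_2,z_1,z_2$.

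Lemma~\ref{lem:quad} now gives a segment from $\alpha_0'$ to $\beta'$ with $X'Y'=XY$. A power of $F'$ moves it into $B'$, starting at $o'$. Hence $\beta'\in\mathcal O'$, and the two deep passages have the same product. By symmetry, the matching is a bijection $\mathcal O\to\mathcal O'$.

\smallskip
{\em Step 3: pairs of passages.} Let $\alpha,\beta\in\mathcal O$ be distinct, with deep passages in the same quadrant. Choose points $y_1=(X_\alpha,Y_\alpha)$ and $y_2=(X_\beta,Y_\beta)$ in them with
$$\mu^{-500}\le|X_\alpha|<\mu^{-499},\qquad\mu^{-1/2}\le X_\beta/X_\alpha\le\mu^{1/2}.$$
Form the quadrilateral \eqref{eq:quad} with the multipliers of $\alpha$ and $\beta$. Up to a relative error less than $\mu^{-900}$ in each coordinate, $z_1=(X_\alpha,Y_\beta)$ and $z_2=(X_\beta,Y_\alpha)$. So the depth exceeds $997$ throughout the quadrilateral. Its $X$-coordinates vary by a factor less than $\mu$, so it meets each passage at most once.

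The orbit $\gamma$ of $z_1$ and $z_2$ therefore has two passages of depth greater than $997$. Its period divides $|\alpha|+|\beta|\le2100k$. By \eqref{eq:depth} the period equals $|\alpha|+|\beta|$, and the other passages have depth at most $109$. So Lemma~\ref{lem:quad} applies. It gives a segment from $\alpha'$ to $\beta'$ whose components have product $(X_\beta-X_\alpha)(Y_\beta-Y_\alpha)$, a number of modulus at most $\mu^{-997}$.

We move this segment so that it joins the deep passages. First apply a power of $F'$ making both components at most $\mu^{-498}$ in modulus. The deep passage of $\alpha'$ has at least $938$ points with $|X|,|Y|\le\mu^{-30}$, and $|\alpha'|\le1050k$. So at most $113k$ further iterates bring the endpoint on $\alpha'$ to one of those points. The components are then at most $\mu^{-385}$ in modulus. The other endpoint lies in $B'$ at depth at least $59$, hence in the deep passage of $\beta'$.

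Call the endpoints $(X'_\alpha,Y'_\alpha)$ and $(X'_\beta,Y'_\beta)$. By Step 2 and the equality of products just obtained, the following two pairs have equal sums and equal products:
\begin{equation}\label{eq:pairs}
\{X'_\alpha Y'_\beta,\ X'_\beta Y'_\alpha\}=\{X_\alpha Y_\beta,\ X_\beta Y_\alpha\}.
\end{equation}

\smallskip
{\em Step 4: the coordinates are preserved.} The numbers in \eqref{eq:pairs} are positive. So the matching and its inverse preserve the relation of lying in the same quadrant. After rotating $B'$ by $\pi$ if necessary, the sets $\mathcal O_+$ and $\mathcal O'_+$ of orbits with deep passage in the first quadrant correspond.

For $\alpha\in\mathcal O_+$ put $f(\alpha)=X'_\alpha/X_\alpha$ and $g(\alpha)=Y'_\alpha/X_\alpha$. These are well defined in $\R_{>0}/\mu^{\Z}$. By \eqref{eq:pairs} and Step 2, any two orbits have the same value of $f$ or the same value of $g$. It follows that $f$ or $g$ is constant. Indeed, suppose $f(\alpha)\ne f(\beta)$. Then $g(\alpha)=g(\beta)$, and every other orbit differs in $f$ from one of these two, so it has the same value of $g$.

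If $g$ is constant, replace $F'$ by its reverse. This exchanges the two coordinates, and by Lemma~\ref{lem:rev} we still have a matching. So we may assume that $f$ is constant, represented in $[1,\mu)$, and we must find an orientation preserving $\psi$. Change the coordinates for $F'$ by $\diag(1/f,f)$. Corresponding orbits in $\mathcal O_+$ and $\mathcal O'_+$ now have the same periods, the same multipliers, and deep passages with the same coordinates.

\smallskip
{\em Step 5: crossings.} Let $U(u)$ and $V(v)$ be the unit speed rays from $o$ along the positive horizontal and vertical axes. Put $L=\mu^{23}$ and
$$\Gamma_0=\bigcup_{|i|<K}F^i\big(U[0,L]\cup V[0,L]\big),\qquad\Gamma=\Gamma_0\cup F\Gamma_0.$$
These graphs miss $P^\circ$. The rays involved are distinct, because $k>2K$.

Suppose $F^iU(u)=F^jV(v)$ is a crossing of $\Gamma$, with $0<u,v\le L$. Write $u=\mu^lu_0$ and $v=\mu^{l'}v_0$ with $u_0,v_0\in[\mu^{-500.5},\mu^{-499.5})$. Then
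$$F^T(u_0,0)=(0,v_0),\qquad T=i-j+(l+l')k\le1048k.$$
Up to time $499k$, all visits of $(u_0,0)$ to $B$ lie on the horizontal axis, so $T>499k$. In the chart $B$ the derivative of $F^T$ at $(u_0,0)$ is $\diag(b,1/b)$, where $b=\pm\lambda^T$ and the sign is the sign of the crossing. Put
$$y=(u_0,v_0)/(1-1/b).$$
This derivative takes $y-(u_0,0)$ to $y-(0,v_0)$, so $F^Ty=y$. Thus the orbit $\gamma$ of $y$ lies in $\mathcal O_+$. By \eqref{eq:depth} its period is $T$, and so its multiplier is $b$.

By Step 4, $F'$ has a periodic point with the same coordinates, period and multiplier. Reading the calculation backwards gives $F'^iU'(u)=F'^jV'(v)$, with the same sign. The argument is symmetric in $F$ and $F'$. Therefore
$$F^iU(u)\mapsto F'^iU'(u),\qquad F^iV(v)\mapsto F'^iV'(v)$$
defines an isomorphism $\psi:\Gamma\to\Gamma'$ that preserves the cyclic orders at the vertices. It satisfies $\psi F=F'\psi$ on $\Gamma_0$.

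We also need that $\psi$ agrees with $\phi:H_{P^\circ}\to H_{P^{\circ\prime}}$ on cycles of $\Gamma$. To the crossing above, attach the loop in $M_{P^\circ}$ that follows $U$ from $o$ to $U(u)$, flows for time $i-j$, and returns along $V$. Its class is $[\gamma]-(l+l')[\alpha_0]$, which $\phi$ sends to the class of the corresponding loop for $F'$. Flowing the pieces of a cycle of $\Gamma$ back to $U$ and $V$ shows that the cycle is homologous to a signed sum of these loops, one for each crossing at which it turns. This proves the agreement.

\smallskip
{\em Step 6: the graphs fill.} Apply (B) to $U[\mu^{22},2\mu^{22}]$ and to $V[\mu^{22},2\mu^{22}]$. It shows that every horizontal or vertical unit segment avoiding $\Sigma$ meets a perpendicular segment of $\Gamma_0$ that continues for length at least $\mu^{22}$ on both sides.

At a point of $P^\circ$, use the unit segments between distances $4$ and $5$ along all the prongs. By (A), the resulting pieces of $\Gamma_0$ bound an embedded polygon that contains the disc of radius $4$. Now take a point at distance at least $4$ from $P^\circ$. The disc of radius $3$ about it is embedded, since a short closed geodesic would produce a short saddle connection. The unit segments between distances $1$ and $2$ give a rectangle about this point.

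So every point of $\bar S$ lies in a polygon of radius less than $8$, bounded by $\Gamma_0$ and containing at most one point of $P^\circ$. Each component of $\Gamma_0$ or $\Gamma$ contains a straight segment of length $L$, so none fits in such a polygon. Hence the complementary regions of $\Gamma_0$ and of $\Gamma$ are discs, each containing at most one point of $P^\circ$. The same holds for $F'$.

Consequently $\psi$ extends to an orientation preserving homeomorphism of $\bar S$. The boundary of a region has class $m_\delta$ in $H_{P^\circ}$ if the region contains a point of the short orbit $\delta$, and class $0$ if it misses $P^\circ$. By Corollary~\ref{cor:mer} these classes are distinct. By Step 5 we may therefore choose the extension so that $\psi(\delta)=\delta'$ for all short $\delta$.

The map $\psi^{-1}F'^{-1}\psi F$ fixes $\Gamma_0$ pointwise and preserves the orientation and $P^\circ$. By the Alexander trick it is isotopic to the identity relative to $P^\circ$. Uniqueness of pA representatives on $\bar S\setminus P^\circ$ turns $\psi$ into a conjugacy.
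\end{proof}

Part (2) now follows. If $F$ and $F'$ have the same twisted symplectic polynomials at level $n$, then Lemma~\ref{lem:match}, with $\omega'=\omega\circ\phi^{-1}$, gives a matching. The homeomorphism of Theorem~\ref{thm:conj} preserves the punctures because the bijection does. The converse is Part (1) together with Lemma~\ref{lem:rev}.

\subsection{A single cyclic lift}\label{ss:seven}
To prove Part (3) we combine a test character with a seven-fold cover that detects the direction of time.

By Lemma~\ref{lem:markov}(5), used with $9|\chi(S)|$ in place of $K$, there is an orbit outside $\Sigma$ whose period is divisible by $3$ and at most $144|\chi(S)|$. Let $P^*$ be its union with $\Sigma$. Then $P^*\subset P^\circ$ and $|\chi(S_{P^*})|\le147|\chi(S)|$. The loops about the points of this orbit are independent in $H_1(S_{P^*};\FF_7)$ and are permuted cyclically. Since $2^3=1$ in $\FF_7$, there is a nonzero $\xi\in H^1(S_{P^*};\FF_7)$ with $F^*\xi=2\xi$. It defines a connected seven-fold cyclic cover, with deck generator $\tau_1$ and a lift $F_1$ satisfying $F_1\tau_1=\tau_1^2F_1$.

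For $\omega$ far along a test sequence, take the fiber product over $\bar S\setminus P_n$ of this lift and the lift defined by $\omega$. This is a cyclic lift of degree $7Q$, with $\nu\equiv2\pmod7$ and $\nu\equiv1\pmod Q$. We claim that one of these lifts has the property in Part (3).

Suppose not. Then each of them shares its type and polynomials with a level $n$ lift of some $F'$ that is not conjugate to $F$. By its type, that lift is the fiber product of a seven-fold lift $F_1'$ with $\nu=2$ and the lift defined by a character $\omega'$. The type also provides a bijection $\delta\mapsto\delta'$ preserving periods, punctures and monodromies. The polynomial with $d=1$ shows that $F'$ has dilatation $\lambda$. So along a subsequence we may take $F'$, $F_1'$ and the bijection to be constant.

Apply Lemma~\ref{lem:fourier} to the polynomials with $d=Q$, and then to those with $d=7Q$ and $7\mid i$. Pulling the characters back to the seven-fold covers of $M_{P_n}$ and $M_{P'_n}$, we eventually have
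\begin{equation}\label{eq:both}
s_{\omega^u}(F)=s_{\omega'^u}(F'),\qquad s_{\omega^u}(F_1)=s_{\omega'^u}(F_1')\qquad\text{for all }u.
\end{equation}
Lemma~\ref{lem:match} gives a matching, and Theorem~\ref{thm:conj} gives a homeomorphism $\psi$ preserving the punctures. Since $F'$ is not conjugate to $F$, it must be that $\psi F^{-1}\psi^{-1}=F'$.

\begin{lemma}\label{lem:witness}
There is a short orbit $\delta$ outside $P^*$ that lifts to seven orbits of $F_1$, while $\delta'$ lifts to a single orbit of $F_1'$.
\end{lemma}

\begin{proof}
The cover carrying $F_1'$ is unbranched outside $\psi(P^*)$. Pulled back by $\psi$, it is given by a nonzero $\xi'\in H^1(S_{P^*};\FF_7)$ with $(F^{-1})^*\xi'=2\xi'$. The eigenvalues of $F^*$ on $\xi$ and $\xi'$ are $2$ and $4$, so these classes are independent.

The mapping tori of $F_1$ and $(F_1')^{-1}$ are seven-fold covers of $M_{P^*}$. Their monodromies $\rho,\rho'$ take values in the affine group of $\FF_7$, with linear parts $2^{\pm\deg}$. So each takes a loop to a translation exactly when its degree is divisible by $3$. The kernel of $\rho$ is the fundamental group of the mapping torus of $F_1^3$. On this kernel $\rho'$ is a homomorphism to $\FF_7$, and it is nonzero because $\xi'$ is nonzero on $\ker\xi$.

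By Lemma~\ref{lem:markov}(4), this homomorphism is nonzero on an interior orbit of $F_1^3$ of period at most $210|\chi(S_{P^*})|$. That orbit covers an orbit $\delta$ of $F$ outside $P^*$, say $e$ times, and
$$|\delta|\le630\cdot147\,|\chi(S)|\le10K.$$
We have $\rho(\delta)^e=1$, while $\rho'(\delta)^e$ is a nontrivial translation. An affine map that is not a translation has a fixed point. So $\rho'(\delta)$ is a nontrivial translation and $7\nmid e$. Then $\rho(\delta)$ is also a translation, and it must be trivial.
\end{proof}

Identify $H$ with $H'$ by the matching, so that $\omega=\omega'$ along a subsequence. Eventually $\omega$ has odd order greater than $1$ on every boundary circle of the two seven-fold covers. By \eqref{eq:both} and Lemma~\ref{lem:trace}, the images in $\Z[H]$ of the elements $t_j$ for $F_1$ and $F_1'$ have the same value under $\omega$. By linear independence these images are equal. Hence $h_{\omega_\delta}(F_1)=h_{\omega_\delta}(F_1')$, and \eqref{eq:both} gives $p_{\omega_\delta}(F_1)=p_{\omega_\delta}(F_1')$.

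Take $\delta$ as in Lemma~\ref{lem:witness}. By Lemma~\ref{lem:trace}, the first of these puncture polynomials has the form $(x^{|\delta|}-\theta)^7$. The second has the form $x^{7|\delta|}-\theta'$ with $\theta'\neq0$, and so has no repeated root. This contradiction proves Part (3).

\section{Applications}\label{sec:app}
A complete invariant detects symmetries. The {\em mirror image} of $F$ is $\iota F\iota^{-1}$.

\begin{corollary}
Let $n\ge10^9|\chi(S)|$. Then $[F]$ is conjugate to its inverse or to its mirror image if and only if there are a permutation $\delta\mapsto\delta'$ of the orbits in $P_n$, preserving periods and punctures, and an automorphism $\phi$ of $H$, such that $\phi(m_\delta)=-m_{\delta'}$ and $s_{\omega\circ\phi}=s_\omega$ for all $\delta$ and $\omega$.
\end{corollary}

\begin{proof}
The mirror image has the same mapping torus, flow and polynomials as $F$, with the meridians reversed. By Part (2), the condition says that the mirror image is conjugate to $[F]$ or to the reverse of $[F]$. The second alternative means that $[F]$ is conjugate to $[F]^{-1}$.
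\end{proof}

\section{Examples}\label{sec:ex}
We prove Part (4) in two stages. First we find two maps that are not separated when only $\Sigma$ is drilled. Then we change the fibration so that all the other orbits have large period.

\begin{example}\label{ex:one}
On the four-punctured sphere, let $\mathsf x$ and $\mathsf y$ be the Dehn twists, of opposite signs, whose images in $\mathrm{PSL}(2,\Z)$ are $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$. With $A=\mathsf x$ and $B=\mathsf{yxy}^2$, put
$$F=A^2BAB^2=\mathsf x^2\mathsf y\,\mathsf{xy}^2\,\mathsf{xy}\,\mathsf{xy}^3\,\mathsf{xy}^2,\qquad
F'=A^2B^2AB=\mathsf x^2\mathsf y\,\mathsf{xy}^3\,\mathsf{xy}^2\,\mathsf{xy}\,\mathsf{xy}^2.$$
Both classes are pA, and $\Sigma$ consists of the four punctures, each with one prong. Up to inversion and conjugacy in $\mathrm{PGL}(2,\Z)$, such positive words are classified by cyclic rotation, reading backwards, and exchange of the letters. The exponent sequences $(1,2,1,3,2)$ and $(1,3,2,1,2)$ that follow the unique $\mathsf x^2$ are neither equal nor reverse to each other, and the letters occur six and nine times. So no homeomorphism conjugates $F'$ to $F^{\pm1}$.

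Represent the twists by maps that fix $\partial S_\Sigma$ pointwise. They act trivially on $H_1(S_\Sigma)$. A base point on the boundary therefore identifies the homology of both mapping tori with $H_1(S_\Sigma)\oplus\Z t$. The longitudes of the boundary tori differ from $t$ by classes that depend homomorphically on the monodromy, so they agree for $F$ and $F'$.

For a nontrivial character of $H_1(S_\Sigma)$, the twists act on the twisted homology of $S_\Sigma$, which has dimension two. By the Cayley--Hamilton theorem, $A^2BAB^2$ and $A^2B^2AB$ have the same characteristic polynomial in every two-dimensional representation. The orientation characters agree as well. Both are $-1$ on the meridians, and the value on $t$ is fixed by the fact that $\lambda$, rather than $-\lambda$, is a root of the homology polynomial. By Lemma~\ref{lem:trace} the elements $t_j(\Sigma)$ agree. Thus our identification preserves $\eps$, the oriented boundary tori, and the multiset of classes of flow lines.
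\end{example}

\begin{example}
Let $M,M'$ be the mapping tori of Example~\ref{ex:one}. Choose an integral class $\xi_0$ whose restriction to the fiber is primitive, and put $\xi_N=N\deg+\xi_0$. For large $N$ this primitive class lies in the open fibered cone of $\deg$. By Fried's theorem \cite[Expos\'e 14]{FLP}, it is dual in each manifold to a connected cross section of the same flow, whose first return map is pA with the induced foliations. Call these maps $F_N$ and $F_N'$.

The boundary circles, their periods and the new meridians are determined by the restriction of $\xi_N$ to the boundary tori. Counting prongs shows that both sections have
$$|\chi|=\tfrac12\,\xi_N(\Pi)=2N+O(1).$$
So $F_N$ and $F_N'$ act on the same punctured surface $S_N$. A flow line $\gamma$ now has period $\xi_N(\gamma)\ge N-O(1)$, uniformly in $\gamma$. Hence for large $N$ and $n\le|\chi(S_N)|/3$, the set $P_n$ consists of the punctures alone.

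By Lemma~\ref{lem:trace}, the polynomial $h_\omega$ is determined by $\xi_N$, $\eps$, $\omega$ and the classes of the flow lines. By its definition, $p_\omega$ is determined by $\xi_N$, $\eps\omega$ and the boundary tori. So $F_N$ and $F_N'$ have the same twisted symplectic polynomials at all these levels.

Suppose that, for infinitely many $N$, the class $[F_N']$ is conjugate to $[F_N]$ or to its reverse. Each conjugacy gives a homeomorphism $M\to M'$ that pulls $\xi_N$ back to $\pm\xi_N$. The interiors of $M$ and $M'$ are hyperbolic, so by Mostow--Prasad rigidity such homeomorphisms induce only finitely many maps on cohomology. One of these maps occurs, with the same sign, for two values of $N$. Subtracting, it pulls $\deg$ back to $\pm\deg$. Then a homeomorphism conjugates $F'$ to $F^{\pm1}$, contrary to Example~\ref{ex:one}. This proves Part (4) and completes the proof of Theorem~\ref{thm:main}.
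\end{example}

\begin{thebibliography}{99}
\bibitem{Ag} I. Agol, {\em Ideal triangulations of pseudo-Anosov mapping tori}, Contemp. Math. 560 (2011), 1--17.
\bibitem{BFM} T. Barthelm\'e, S. Frankel and K. Mann, {\em Orbit equivalences of pseudo-Anosov flows}, arXiv:2211.10505.
\bibitem{BBK} J. Birman, P. Brinkmann and K. Kawamuro, {\em Polynomial invariants of pseudo-Anosov maps}, J. Topol. Anal. 4 (2012); arXiv:1001.5094.
\bibitem{CSLMS} G. Cornelissen, B. de Smit, X. Li, M. Marcolli and H. Smit, {\em Reconstructing global fields from Dirichlet L-series}, arXiv:1706.04515.
\bibitem{DS} P. Dehornoy and M. Shannon, {\em Almost equivalence of suspension Anosov flows}, arXiv:1910.08457.
\bibitem{DK} M. Dodge and K. Kawamuro, {\em Polynomial invariants of pseudo-Anosov maps (Addendum)}, arXiv:2610.28959.
\bibitem{FM} B. Farb and D. Margalit, {\em A primer on mapping class groups}, Princeton University Press, 2012.
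\bibitem{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, {\em Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).
\bibitem{F1} D. Fried, {\em Homological identities for closed orbits}, Invent. Math. 71 (1983).
\bibitem{F2} D. Fried, {\em Transitive Anosov flows and pseudo-Anosov maps}, Topology 22 (1983).
\bibitem{Gu} F. Gu\'eritaud, {\em Veering triangulations and Cannon--Thurston maps}, J. Topol. 9 (2016).
\bibitem{J} B. Jiang, {\em Estimation of the number of periodic orbits}, Pacific J. Math. 172 (1996).
\bibitem{KM} E. Kin and Y. Mizutani, {\em Polynomial conjugacy invariants of pseudo-Anosov maps derived from train track representatives}, arXiv:2611.10381.
\bibitem{LMT1} M. Landry, Y. Minsky and S. Taylor, {\em A polynomial invariant for veering triangulations}, J. Eur. Math. Soc. 26 (2024).
\bibitem{LMT2} M. Landry, Y. Minsky and S. Taylor, {\em Flows, growth rates, and the veering polynomial}, Ergodic Theory Dynam. Systems 43 (2023).
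\bibitem{Liu} Y. Liu, {\em Mapping classes are almost determined by their finite quotient actions}, Duke Math. J. 172 (2023).
\bibitem{Ma} T. Marty, {\em Skewed Anosov flows are orbit equivalent to Reeb-Anosov flows in dimension 3}, arXiv:2301.00842.
\bibitem{McM} C. McMullen, {\em Polynomial invariants for fibered 3-manifolds and Teichm\"uller geodesics for foliations}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000).
\bibitem{MT} Y. Minsky and S. Taylor, {\em Fibered faces, veering triangulations, and the arc complex}, Geom. Funct. Anal. 27 (2017).
\bibitem{Pa} A. Parlak, {\em The taut polynomial and the Alexander polynomial}, J. Topol. 16 (2023).
\bibitem{Pe} R. Penner, {\em Bounds on least dilatations}, Proc. Amer. Math. Soc. 113 (1991).
\bibitem{Xu} X. Xu, {\em Profinite rigidity in lattices of $\mathrm{PSL}(2,\mathbb C)$}, arXiv:2608.07350.
\end{thebibliography}

\end{document}
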